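\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[top=0.8in,bottom=0.8in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathbb L}\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}\newcommand{\fE}{\mathfrak E}\newcommand{\fD}{\mathfrak D}
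\newcommand{\Mbar}{\overline M}\newcommand{\tC}{\widetilde C}
\newcommand{\bv}{\mathbf v}\newcommand{\one}{\mathbf 1}\newcommand{\br}{\mathbf r}
\newcommand{\wl}{\omega_{\log}}
\DeclareMathOperator{\Crit}{Crit}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hilb}{Hilb}\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\re}{Re}

\title[Quasimaps to critical loci: vacuum and $R$-charge]{Quasimaps to critical loci:\\ the vacuum and the change of $R$-charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study twisted quasimaps to the critical locus of a potential on a GIT quotient of a vector space, assuming that the torus fixed part of the critical locus is proper. We extend the virtual counts and the gluing formula of Cao and Zhao from algebraic cycles to a cohomological field theory on the whole critical cohomology. This theory satisfies the forgetful axiom with respect to a unique vacuum, which counts quasimaps from a one-pointed line.

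We then determine the dependence on the $R$-charge in all genera: changing the $R$-charge amounts to the Givental translation by the difference of the two vacua. No semisimplicity is assumed. As an application of the vacuum, all quasimap classes of the Hilbert scheme of points on $\C^3$ are tautological.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Cao and Zhao \cite{CZ} defined virtual counts of quasimaps to the critical locus of a function $\phi$ on a GIT quotient $X$, with a view to quivers with potentials. Their main results are a virtual pullback and a gluing formula at separating nodes. The insertions are algebraic cycles on the zero locus of $\boxplus^n\phi$.

Three questions remain. First, the natural state space is the critical cohomology of $(X,\phi)$. An extension to this space is predicted in \cite[\S1.5]{CZ}, and an associative product on it is obtained there in two special cases. Second, a cohomological field theory (CohFT) should have a unit and an axiom for forgetting a marking. For twisted quasimaps there is no forgetful map in general, since removing a marking changes both the stability and the twist. Third, the invariants depend on an auxiliary $R$-charge. Different $R$-charges give different moduli spaces, usually of different virtual dimensions, and one wants to know how the resulting theories are related.

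We answer these three questions. We also allow orbifold targets.

\subsection{The target and the state space}
\begin{setting}\label{setting}
Let $W$ be a finite dimensional representation of $\Gamma\times T$, with $\Gamma$ reductive and $T$ a torus. Let $\chi:\Gamma\to\C^*$ be a surjective character and $G=\Ker\chi$. Let $\phi$ be a $T$-invariant polynomial on $W$ with $\phi(gw)=\chi(g)\phi(w)$ for $g\in\Gamma$. Let $\theta$ be a character of $\Gamma$ whose restriction to $G$ satisfies $W^{ss}=W^s\ne\emptyset$, and put $X=[W^s/G]$. We assume that the $T$-fixed locus in the coarse space of $\Crit(\phi)\subset X$ is proper.
\end{setting}

The setting of \cite{CZ} is the case where $G$ acts freely on $W^s$, $\Gamma=G\times\C^*$, the factor $\C^*$ acts through the $R$-charge, and $T$ is the Calabi--Yau torus $F_0$.

Let $I$ be the rigidified cyclotomic inertia stack of $X$ \cite{AGV}, so $I=X$ if the action is free. Let $K$ be the fraction field of $H_T^*(\mathrm{pt},\Q)$. The state space is the critical cohomology
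\[\cH=H_T(I,\varphi_\phi)\otimes_{H^*_T(\mathrm{pt})}K.\]
It is a finite dimensional super vector space, and Koszul signs are understood. We extend scalars to the Novikov ring $\Lambda$ of \S\ref{sec:qm}, or to its fraction field $\Bbbk$, without changing notation.

\subsection{Quasimap classes and their gluing}
Using $0^+$-stable twisted quasimaps to $\Crit(\phi)$, we construct maps
\[\Omega_{g,n}=\sum_\beta q^\beta\,\Omega_{g,n,\beta}:\cH^{\otimes n}\to H^*(\Mbar_{g,n})\otimes\Lambda,\qquad 2g-2+n>0.\]

\begin{theorem}[Theorem \ref{thm:glue}, Propositions \ref{prop:pair} and \ref{prop:CZ}]\label{A}
The space $\cH$ has a perfect supersymmetric pairing $(\,,)$. The maps $\Omega_{g,n}$ are $S_n$-equivariant and satisfy the gluing axioms at separating and nonseparating nodes.

In the setting of \cite{CZ}, for a suitable sign of the orientation used there, the maps $\Phi_{g,n,\beta}$ of Cao and Zhao satisfy
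\begin{equation}\label{eq:CZ}
\Phi_{g,n,\beta}(\alpha\boxtimes\xi)=\int_\alpha\Omega_{g,n,\beta}\big(can\circ cl(\xi)\big)
\end{equation}
for all $\alpha\in A_*(\Mbar_{g,n})$ and $\xi\in A_*^T(Z(\boxplus^n\phi))$.
\end{theorem}

Here $cl$ is the cycle map and $can$ is the canonical map from Borel--Moore homology to critical cohomology. Equation \eqref{eq:CZ} is the commutative diagram predicted in \cite[\S1.5]{CZ}. The gluing axiom on $\Mbar_{0,4}$ shows that $(\gamma_1*\gamma_2,\gamma_3)=\Omega_{0,3}(\gamma_1,\gamma_2,\gamma_3)$ defines an associative quantum product.

\subsection{The vacuum}
Let $p_m:\Mbar_{g,n+m}\to\Mbar_{g,n}$ be the forgetful map. For an even series $b(z)\in\cH[\![z]\!]$, the Givental translation of $\Omega$ by $zb(z)$ is
\begin{equation}\label{eq:transl}
\Omega[b]_{g,n}(\gamma)=\sum_{m\ge0}\frac1{m!}\,p_{m*}\Big(\psi_{n+1}\cdots\psi_{n+m}\,\Omega_{g,n+m}\big(\gamma,b(\psi_{n+1}),\dots,b(\psi_{n+m})\big)\Big).
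\end{equation}
The sum is finite if $b(0)=0$. For arbitrary $b$, we regard $\Omega[tb]$ as a power series in a variable $t$.

\begin{theorem}[\S\ref{sec:vac}]\label{B}
There is a unique series $\bv(z)\in\cH[\![z]\!]$ such that
\begin{equation}\label{eq:vac}
\Omega_{g,n+1}\big(\gamma,\bv(\psi_{n+1})\big)=p_1^*\,\Omega_{g,n}(\gamma)\qquad\text{whenever }2g-2+n>0.
\end{equation}
The class $\one=\bv(0)$ is a unit for the quantum product. The translation $\Omega[\bv-\one]$ is a CohFT with flat unit $\one$, and has the same pairing and quantum product as $\Omega$.
\end{theorem}

Thus $\bv$ is a vacuum in the sense of Teleman \cite{Tel}. It need not be constant (\S\ref{sec:ex}), so the flat unit axiom is false for $\Omega$ itself in general.

\subsection{Change of $R$-charge}
For a cocharacter $\lambda:\C^*\to T$, let $g\in\Gamma$ act on $W$ as $(g,\lambda(\chi(g)))$. This changes neither $X$, $\phi$ nor $\cH$, but it gives a new theory $\Omega^\lambda$, with vacuum $\bv^\lambda$, product $*_\lambda$ and unit $\one^\lambda$. In the setting of \cite{CZ}, any two $R$-charges with $R_\chi=\id$ are related in this way. Our main result is the following.

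\begin{theorem}[\S\ref{sec:R}]\label{C}
For all $\lambda$ and all stable $(g,n)$, the series $\Omega[t(\bv-\bv^\lambda)]_{g,n}$ is a rational function of $t$ which is regular at $t=1$, and
\[\Omega^\lambda_{g,n}=\Omega[t(\bv-\bv^\lambda)]_{g,n}\Big|_{t=1}.\]
The class $\one^\lambda$ is invertible for $*$, and $\gamma_1*_\lambda\gamma_2=\gamma_1*\gamma_2*(\one^\lambda)^{-1}$. In particular, the quantum critical cohomology ring is independent of $\lambda$, up to the isomorphism $\gamma\mapsto\gamma*\one^\lambda$.
\end{theorem}

So the theory for one $R$-charge, together with a single genus zero series, determines the theory for any other in all genera. For $\phi=0$, this expresses the $\wl$-twisted quasimap theories of $X$ through the untwisted one. The simplest instance, $X=\C$, is Mumford's relation for the Hodge bundle (\S\ref{sec:ex}).

For the proof we define the invariants for all families of prestable curves with a $T$-bundle. After a base change which is injective on cohomology, $\wl$ has a meromorphic section whose divisor avoids the nodes and markings. All terms of \eqref{eq:transl} localize to this divisor. They sum to a product of binomial series in the operators which modify the $T$-bundle at its points.

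\subsection{Relation to other works}
The moduli spaces come from \cite{CKM,CCK,FJR}, and our properness argument follows these papers. Favero and Kim \cite{FK} constructed a CohFT on twisted Hodge cohomology, with a unit under a further assumption. They require that $\Crit(\phi)$ is proper and that $\theta$ has a lift to $\Gamma$ with the same semistable locus. We make neither assumption. Kiem and Li \cite{KL2} gave a topological construction for finite abelian $G$. Cao, Toda and Zhao \cite{CTZ} proved a gluing formula in critical $K$-theory. Kiem and Park \cite{KP} generalized the Chow-theoretic pullback of \cite{CZ} and compared it with cosection localization; we use their comparison only for \eqref{eq:CZ}.

Khan, Kinjo, Park and Safronov have announced a proof of Joyce's conjecture on Lagrangian classes, with CohFTs for gauged linear sigma models among the applications \cite{KKPS}. Assuming those classes, Liu \cite[App.~A]{Liu} derived the two gluing formulae. Theorem \ref{A} therefore overlaps with that announcement. Our proof does not use Joyce's conjecture. It refines Khan's construction of virtual classes \cite{Kh1} by a half-plane condition, and is related in spirit to \cite{Kin,CTZ,KP}. To our knowledge, Theorems \ref{B} and \ref{C} are not contained in any of these works.

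The cap and tube degenerations, and the idea that the cap is the quantum unit, come from quasimap theory of Nakajima varieties \cite{O,PSZ}. The modifications of $T$-bundles are versions of Seidel elements and shift operators \cite{Sei,BMO}. For general CohFTs with vacuum see \cite{Tel,GZ}. Formulae for quantum multiplication by divisors on $\Hilb^d(\C^3)$ are announced in \cite[\S1]{COZZ}.

We do not treat other $\epsilon$-stabilities, nor the general $(-1)$-shifted symplectic targets of \cite[\S5.7]{CZ}, and we do not compare our classes with those of \cite{FK,KKPS}.

\section{Moduli stacks of quasimaps over prestable curves}
In this section, we attach a moduli stack to any family of prestable curves with a $T$-bundle, and prove its boundedness and equivariant properness.

\subsection{Expansions}
Throughout, $S$ is a smooth Deligne--Mumford stack of finite type. Let $\pi:C\to S$ be a disjoint union of families of prestable curves, with markings $p_1,\dots,p_n$. Write $C^\circ$ for the complement of the nodes and markings, and $\wl=\omega_{C/S}(\sum p_j)$.

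An \emph{expansion} of $C$ is a balanced twisted curve $\tC$ \cite{AV}, with gerbe markings $\Sigma=\coprod\Sigma_j$, and a map $c:\tC\to C$ of pointed curves. On coarse spaces, $c$ is required to contract chains of rational curves, each having two special points, to nodes and markings, and to be an isomorphism elsewhere. Then $Rc_*\cO=\cO$ and $c^*\wl=\omega_{\tC}(\Sigma)$. Let $\fE(C)\to S$ be the stack of expansions.

Suppose that $C$ is obtained from $C'$ by gluing two markings $x,y$. Let $\fD$ be the stack of expansions of $C'$ with a band-inverting isomorphism $\Sigma_x\cong\Sigma_y$, and let $\br$ be the order of these gerbes.

\begin{lemma}\label{lem:exp}
The Artin stack $\fE(C)$ is flat of relative dimension zero over $S$. The open substack $\fE^0$ where no component is contracted is dense in every fiber. The map $\fD\to\fE(C')$ is \'etale, the gluing map $\nu:\fD\to\fE(C)$ is finite, and $\nu_*(\br[\fD])=[\fE(C)]$.
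\end{lemma}
\begin{proof}
We may assume that the fibers of $C$ are connected. Locally on $S$, add $k$ markings to make $C$ stable. Then $\fE(C)$ is open in $S\times_{\Mbar_{g,n+k}}\mathfrak M^{tw}_{g,n+k}$. Both maps $\mathfrak M^{tw}_{g,n+k}\to\mathfrak M_{g,n+k}\to\Mbar_{g,n+k}$ are flat of relative dimension zero \cite{Ol,B}. In a fiber, the locus with $j$ contracted components has dimension $-j$. This proves the first two assertions.

Band-inverting isomorphisms of two $\mu_r$-gerbes form a $\mu_r$-gerbe, so $\fD\to\fE(C')$ is \'etale. By \cite[\S5.1]{AGV}, $\fD$ is also the stack of expansions of $C$ with a chosen node over the new node, so $\nu$ is finite. It suffices to check the equality of cycles on $\fE^0$. Where the new node has order $r$, the stack $\fE^0$ carries an $r$-th root $u$ of the smoothing parameter of this node, which is zero \cite{Ol}. So $\fE^0$ is locally given by $u^r=0$, and $\fD$ by $u=0$.
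\end{proof}

\subsection{Quasimaps}\label{sec:qm}
Let $P$ be a $T$-bundle on $C$.

\begin{definition}
A \emph{stable quasimap over $(C,P)$} consists of an expansion $\tC$, a $\Gamma$-bundle $\cG$ on $\tC$ with $\tC\to B\Gamma$ representable, an isomorphism $\chi(\cG)\cong c^*\wl$, and a section $u$ of $\cW=(\cG\times c^*P)\times_{\Gamma\times T}W$. We require that $u$ lies in $W^s$ away from finitely many smooth unmarked points, the base points, and that $\theta(\cG)$ has positive degree on every component contracted by $c$. The \emph{class} $\beta\in\Hom(\mathbb X(\Gamma),\Q)$ is the degree of $\cG$.
\end{definition}

Let $\cM=\cM(C,P)$ be the derived stack of stable quasimaps. It is open in the total space of the perfect complex $R\pi_*\cW$ over the stack of bundles $\cG$, which is smooth over $\fE(C)$. Let $Q\subset\cM$ be the classical closed substack where $d\phi(u)=0$. The torus $T$ acts on both by acting on $u$.

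If $C$ is the universal curve over $\Mbar_{g,n}$ and $P$ is trivial, then $Q$ is the stack of $0^+$-stable quasimaps of \cite{FJR,CZ}, without sections of the gerbes.

On a curve over which $\wl$ and $P$ are trivial, such as a contracted component, $u$ is an ordinary quasimap. There $\deg\theta(\cG)\ge0$, with equality exactly when $u$ has no base point and is constant on coarse spaces \cite{CKM,CCK}. It follows that automorphism groups are finite, so $\cM$ is Deligne--Mumford. By representability, the orders of all stabilizers of $\tC$ divide a number $e$ depending only on $X$.

\begin{prop}\label{prop:bound}
For every $N$, the part of $\cM$ where $\beta(\theta)\le N$ is of finite type.
\end{prop}
\begin{proof}
Let $E$ be the normalization of a component of $\tC$. Its topological type is bounded, and so are the degrees of $\wl$ and $P$ on it. We show that $\deg_E\theta(\cG)$ is bounded below, and that $\cG|_E$ lies in a bounded family when this degree is bounded above. This suffices, because contracted components have degree at least $1/e$, and the gluing data and the section $u$ are of finite type.

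After a Galois cover of bounded degree and genus, we may assume that $E$ is a scheme and $\Gamma$ is connected. By \cite{Ha}, $\cG|_E$ has a Borel reduction whose degree $d$, a coweight, pairs with all simple roots to at least a constant depending only on the genus. So $d$ is at bounded distance from a dominant real coweight $d^+$. Reductions with a given $d$ form a bounded family.

For a large constant $k$, let $W'\subset W$ be the sum of the weight spaces with $\langle\mu,d^+\rangle\ge-k$. It is stable under the Borel subgroup and $T$, and the bundle associated with $W/W'$ is filtered by line bundles of negative degree. Hence $u$ takes values in $W'$, and $W'$ meets $W^s$.

Suppose that $|d|\to\infty$ along a sequence, with $d/|d|\to\delta$. Then $\langle\chi,\delta\rangle=0$. The subspace $W_{\delta\ge0}$ eventually contains $W'$, so it meets $W^s$. Consider the rational polyhedral cone of coweights of $G$ which are nonnegative on $W_{\delta\ge0}$. By the Hilbert--Mumford criterion, $\theta$ is positive on its nonzero rational points, hence on $\delta$. Thus $\langle\theta,d\rangle\to+\infty$, which proves both claims.
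\end{proof}

The \emph{Novikov ring} $\Lambda$ consists of series $\sum a_\beta q^\beta$ with $a_\beta\in K$ and $\beta\in\Hom(\mathbb X(\Gamma),\frac1e\Z)$, having finitely many terms with $\beta(\theta)\le N$ for each $N$. It is a domain.

\begin{prop}\label{prop:proper}
There is a closed $T$-invariant substack $Q^c\subset Q$ which contains all $T$-fixed points of the coarse space, and such that each $Q^c_\beta\to S$ is proper. Its formation commutes with base change and gluing.
\end{prop}
\begin{proof}
Let $Z_0\subset\Spec\C[W]^G$ be the image of $\Crit(\phi)\subset X$, which is closed. By Borel's fixed point theorem, $Z_0^T$ is the image of a proper scheme, so it is finite. Let $Q^c$ be the locus where $u$ takes values in the preimage of $Z_0^T$.

A $G$-invariant $h$ of weight $(k,\mu)$ under $(\Gamma/G)\times T$ gives a section $h(u)$ of $\wl^k\otimes\mu(P)$ on the fiber of $C$, and $T$ scales it by $\mu$. Points of $S$ have finite automorphism groups, so at a fixed point $h(u)=0$ whenever $\mu\ne0$. Hence all fixed points lie in $Q^c$.

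Let $Y\subset\Crit(\phi)$ be the preimage of $Z_0^T$, and $\cY\to C$ the $Y$-bundle associated with $(\wl,P)$. Its coarse space is projective over $C$. We check the valuative criterion, allowing finite extensions of the valuation ring. We use the following Hartogs property \cite[Lem.~4.3.2]{CKM}: a pair $(\cG,u)$ on the complement of finitely many points of a regular surface extends uniquely.

\emph{Existence.} Away from its base points $b_j$, the generic quasimap is a representable map to $\cY$. It extends to a twisted stable map with additional markings $b_j$ \cite{CCK}. This has a unique stable limit $\widehat C\to\cY$ \cite{AV}. The map $\widehat C\to C$ has degree one and preserves the genus, so it contracts only trees of rational curves. Contract the maximal such trees which contain no $p_j$ and meet the rest in one node, and forget the $b_j$ with their stack structure. We obtain an expansion $\tC$, with $(\cG,u)$ defined away from the images of the trees and the limits of the $b_j$. These are smooth unmarked points of the closed fiber, so $(\cG,u)$ extends.

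Each such point $b$ is a base point. Otherwise no $b_j$ specializes to $b$ and $u$ is a regular map to $\cY$ near $b$, which contradicts the stability of $\widehat C$ along the tree over $b$. So every contracted component of $\tC$ has a base point or a nonconstant map, and the limit is stable.

\emph{Uniqueness.} Take any stable extension $(\tC,\cG,u)$. Apply stable reduction to the generic map, now with target $\tC\times_C\cY$. This modifies the closed fiber only over its base points. At each of them, a tree is inserted or some $b_j$ passes. Indeed, otherwise the map to $\cY$ would be regular there, and by the Hartogs property the point would not be a base point. The resulting map to $\cY$ is therefore stable, so it is $\widehat C\to\cY$. Hence $(\tC,\cG,u)$ is the extension constructed above.
\end{proof}

By equivariant localization \cite{GKM}, $H^{BM}_T(Q^c_\beta)\to H^{BM}_T(Q_\beta)$ becomes an isomorphism over $K$. We obtain a pushforward $\int_{Q_\beta/S}:H_T^{BM}(Q_\beta)\to H^*(S)\otimes K$.

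\subsection{Evaluation maps and residues}
Put $I_j=p_j^*P\times_TI$ and $I_C=I_1\times_S\dots\times_SI_n$, with the function $w=\boxplus^n\phi$. The residue trivializes $\wl$ at each marking. Restriction to the gerbes therefore gives a map
\[f:\cM\to B_C:=\fE(C)\times_SI_C.\]
A null-homotopy of the function $w\circ f$ on the derived stack $\cM$ can be differentiated along the fibers of $f$. The result is a cosection $\sigma:\TT_f[1]\to\cO$.

\begin{prop}\label{prop:res}
The map $f$ is quasi-smooth, and $w\circ f$ has a canonical $T$-equivariant null-homotopy whose cosection vanishes exactly on $Q$. The null-homotopy is compatible with base change, disjoint union, gluing of markings, and pullback along an expansion $C_1\to C$.
\end{prop}
\begin{proof}
We have $\TT_f=R\pi_*\big([\mathfrak g_\cG\to\cW](-\Sigma)\big)$ with $\cW$ in degree zero, so $f$ is quasi-smooth. Since $Rc_*\cO=\cO$, the section $\phi(u)$ defines a $T$-invariant map from $\cM$ to the total space of $R\pi_*\wl$ over $S$. The function $w\circ f$ is the pullback of the sum of the residues $R\pi_*\wl\to\cO_S$ at the markings.

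Locally on $S$, choose a relative effective divisor $A\subset C^\circ$ meeting every connected component of each fiber. Then
\[R\pi_*\wl=[\pi_*\wl(A)\to\pi_*(\wl(A)|_A)].\]
By the residue theorem, $-\operatorname{Res}_A$ is a null-homotopy of the sum of the residues. It is unchanged when $A$ is enlarged. The space of null-homotopies is discrete, because $R\pi_*\wl$ has amplitude $[0,1]$, so the local ones glue. The compatibilities hold because the same $A$, and the same formula, can be used before and after each operation.

At a point of $\cM$, the cosection pulls back along the surjection $H^1(\cW(-\Sigma))\to H^1(\TT_f)$ to
\[H^1(\cW(-\Sigma))\xrightarrow{d\phi(u)}H^1(\omega_{\tC})\xrightarrow{\operatorname{tr}}\C,\]
up to sign. By Serre duality this vanishes if and only if $d\phi(u)=0$.
\end{proof}

\section{Virtual pullbacks on critical cohomology}
In this section, we construct a pullback from critical cohomology to the homology of the zero locus of a cosection.

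\subsection{Conventions}
We use sheaves of $\Q$-vector spaces in the analytic topology, with the six operations extended to Artin stacks \cite{KS,Kh2}. Smooth morphisms have trace maps, compatible with base change and composition. Everything below is applied $T$-equivariantly by passing to approximations of the Borel construction.

Let $\cE$ be the constant sheaf on the closed half-plane $\{\re\ge0\}\subset\C$, extended by zero. For a function $w$ on a stack $B$, put
\[\varphi_w(-)=R\mathcal Hom(w^*\cE,-)|_{Z(w)},\qquad H(B,w)=H^*(Z(w),\varphi_w\DD_B).\]
This is the critical cohomology of \cite[App.~A]{CZ}. The map $can:H^{BM}(Z(w))\to H(B,w)$ is induced by $\cE\to\Q_{\{0\}}$. There are proper pushforwards and smooth pullbacks.

If $Y$ is smooth, we identify $\DD_Y$ with an even shift of $\Q_Y$. For $b:B\to Y$, a class $\gamma\in H(Y,w)$ and a class $\zeta\in H^{BM}(B)$ then have a product $\gamma\cap\zeta\in H(B,w\circ b)$. For smooth $B$ we write $b^*\gamma=\gamma\cap[B]$. This class has support in $b^{-1}\Crit(w)$, since $\varphi_w\Q_Y$ is supported on $\Crit(w)$.

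The restriction map
\begin{equation}\label{eq:TS}
(w_1\boxplus w_2)^*\cE\to w_1^*\cE\boxtimes w_2^*\cE
\end{equation}
defines exterior products, as classes over $Z(w_1)\times Z(w_2)$. In Setting \ref{setting}, the only possible critical value of $\phi$ is zero, by homogeneity. So the Thom--Sebastiani theorem \cite{Ma} and the K\"unneth formula identify $H_T(I^n,\boxplus^n\phi)\otimes K$ with $\cH^{\otimes n}$.

\subsection{The construction}
Let $f:M\to B$ be a quasi-smooth morphism from a derived Deligne--Mumford stack, of virtual dimension $d$. Let $w$ be a function on $B$, and fix a null-homotopy of $w\circ f$, with cosection $\sigma$ and zero locus $M(\sigma)$.

Let $\rho:D_f\to B\times\A^1$ be the deformation to the normal bundle \cite{Kh1,HKR}, and let $t$ be the coordinate on $\A^1$. A point of $D_f$ over $U\to B\times\A^1$ is a $B$-morphism from the derived fiber $U|_{t=0}$ to $M$. The map $\rho$ is an isomorphism over $t\neq0$, and the fiber over $t=0$ is the vector bundle stack $\varpi:N_f\to M$ associated with $\TT_f[1]$. The construction is functorial and commutes with derived base change.

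The null-homotopy is a morphism from $f$ to $\{0\}\to\A^1$. It therefore gives a function $\widetilde w$ on $D_f$ with $t\widetilde w=w$ and $\widetilde w|_{N_f}=\sigma$. Put
\[\mathcal K_f=t^*\Q_{[0,\infty)}\otimes\widetilde w^*\cE.\]
For $t>0$, the real parts of $w$ and $\widetilde w$ have the same sign. Hence $\rho_!\mathcal K_f=w^*\cE\boxtimes\Q_{(0,\infty)}$ over $t\ne0$. The direct image of this sheaf under $B\times\C^*\to B\times\A^1$ is $w^*\cE\boxtimes\Q_{[0,\infty)}$. By adjunction, the identity over $t\ne0$ extends uniquely to
\[\tau_f:\rho_!\mathcal K_f\to w^*\cE\boxtimes\Q_{[0,\infty)}.\]
More generally, \emph{two morphisms to this target which agree over $t\neq0$ are equal}.

A closed half-space has no compactly supported cohomology, so $\varpi_!\sigma^*\cE$ vanishes outside $M(\sigma)$. Over $M(\sigma)$ we have $\sigma^*\cE=\Q$. The trace of $\varpi$ thus gives $\varpi_!\sigma^*\cE\cong\Q_{M(\sigma)}[2d]$. Write $\bar f=f|_{M(\sigma)}$. Restricting $\tau_f$ to $t=0$, we obtain
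\[[f]:\bar f_!\Q_{M(\sigma)}[2d]\to w^*\cE,\qquad\text{that is,}\qquad [f]\in H^{-2d}(M(\sigma),\bar f^!w^*\cE).\]

\begin{definition}
The \emph{virtual pullback} $f^!_\sigma:H(B,w)\to H^{BM}(M(\sigma))$ is the product with $[f]$ under the evaluation map
$\bar f^!w^*\cE\otimes\bar f^*R\mathcal Hom(w^*\cE,\DD_B)\to\bar f^!\DD_B=\DD_{M(\sigma)}$.
\end{definition}

This makes sense because $\bar f$ factors through $Z(w)$. The class $f^!_\sigma\gamma$ depends only on the restriction of $\gamma$ to any closed subset containing the image of $\bar f$.

\subsection{Properties}
\begin{prop}\label{prop:pull}
\begin{enumerate}
\item The class $[f]$ commutes with arbitrary base change. Hence $f^!_\sigma$ is $H^*(B)$-linear and commutes with proper pushforward. If $B$ lies over a smooth stack $S$, it also commutes with the refined pullback along any morphism $S'\to S$ of smooth stacks.
\item Suppose $p:B\to B_0$ is smooth and $w=w_0\circ p$. Then $f$ and $p\circ f$ have the same locus $M(\sigma)$, and $(p\circ f)^!_\sigma=f^!_\sigma\circ p^*$.
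\item We have $(f_1\times f_2)_\sigma^!(\gamma_1\boxtimes\gamma_2)=f_{1,\sigma}^!\gamma_1\times f_{2,\sigma}^!\gamma_2$.
\item Suppose $M$ and $B$ are smooth and $f^{-1}\Crit(w)=M(\sigma)$ as sets. Then $f^!_\sigma$ is the pullback with supports $f^*:H(B,w)\to H^*_{M(\sigma)}(M)$.
\end{enumerate}
\end{prop}
\begin{proof}
In each case we compare two morphisms which agree over $t\ne0$, and then restrict to $t=0$.

(1) The objects $D_f$, $\mathcal K_f$ and the functor $\rho_!$ commute with base change, hence so does $\tau_f$. The consequences are the usual compatibilities of a bivariant class.

(2) The map $h:D_f\to D_{p\circ f}$ is $p$ over $t\neq0$, and is the smooth surjection $N_f\to N_{p\circ f}$ over $t=0$. So it is smooth. It respects $\widetilde w$, so the two zero loci agree and $\mathcal K_f=h^*\mathcal K_{p\circ f}$. The morphisms $\operatorname{tr}_p\circ\,p_!\tau_f$ and $\tau_{p\circ f}\circ\operatorname{tr}_h$ agree over $t\neq0$. At $t=0$, since traces compose, they give $\operatorname{tr}_p\circ\,p_![f]=[p\circ f]$.

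(3) We have $D_{f_1\times f_2}=D_{f_1}\times_{\A^1}D_{f_2}$ and $\widetilde w=\widetilde w_1+\widetilde w_2$. The maps \eqref{eq:TS} for $(\widetilde w_1,\widetilde w_2)$ and for $(w_1,w_2)$ intertwine $\tau_{f_1\times f_2}$ and $\tau_{f_1}\otimes\tau_{f_2}$. At $t=0$, the first of them induces the identity of the constant sheaf on $M(\sigma_1)\times M(\sigma_2)$.

(4) Let $[f]_0:f_!\Q_M[2d]\to\Q_B$ be the class for the zero function and the trivial homotopy. By (2), applied to $M\to B\to\mathrm{pt}$ and to $M=M\to\mathrm{pt}$, it is the class given by Poincar\'e duality. The map $\Q_\C\to\cE$ intertwines $[f]_0$ and $[f]$. Hence the map $f^*\varphi_w\Q_B\to R\Gamma_{M(\sigma)}\Q_M$ defined by $[f]$ lifts the natural map to $\Q_M$. Such a lift is unique, because the source is supported on $M(\sigma)$.
\end{proof}

\begin{prop}\label{prop:KL}
For an algebraic cycle $\xi$ on $Z(w)$, the class $f^!_\sigma(can\circ cl(\xi))$ is the cycle class of the cosection localized pullback of $\xi$, in the sense of \cite{KL1,KP}.
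\end{prop}
\begin{proof}
Let $\xi=[V]$ with $V$ integral. The closure of $V\times\C^*$ in $D_f$ lies in $\{\widetilde w=0\}$. Its fiber at $t=0$ is the normal cone $\mathfrak C$ of $M\times_BV\to V$, and its part over $t\in[0,1]$ is a chain with boundary $[V]-[\mathfrak C]$. Dualizing the construction of $[f]$, we see that $f^!_\sigma(can\circ cl(\xi))$ is the image of $[\mathfrak C]$ under
\[\kappa:H^{BM}(\sigma^{-1}(0))\to H^{BM}(\{\re\sigma\ge0\})\cong H^{BM}(M(\sigma)).\]

It remains to compare $\kappa$ with the localized Gysin map of Kiem and Li. By blowing up the ideal of $\sigma$, their map is determined by three rules \cite{KL1}:
\begin{itemize}
\item It commutes with proper pushforward.
\item It is the usual Gysin map on cycles lying over $M(\sigma)$.
\item If $\sigma$ surjects onto $\cO(-D)\subset\cO$ with kernel $N'$, then it sends $[N'|_U]$ to $-D\cdot[U]$, for every integral $U\subset M$.
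\end{itemize}
The first two hold for $\kappa$ by construction. For the third, suppose first that $U\subset D$. Then $\kappa[N'|_U]=c_1(\cO(-D))\cap[U]$ by the second rule. If $U\not\subset D$, the divisor of $\sigma$ on $N_f|_U$ is $[N'|_U]+[N_f|_{D\cap U}]$. It bounds the chain $\sigma^{-1}[0,\infty)$, so $\kappa$ kills it. This gives the third rule.
\end{proof}

\section{Quasimap classes}
In this section, we define the invariants of a family $(C,P)$ and prove Theorem \ref{A}.

\subsection{Definitions}
\begin{definition}
For $\gamma\in H_T(I_C,w)$, set
\[\Omega_{C,P}(\gamma)=\sum_\beta q^\beta\int_{Q_\beta/S}f^!_\sigma(\gamma\cap[B_C])\ \in\ H^*(S)\otimes\Lambda.\]
We omit $P$ when it is trivial. For the universal curve over $\Mbar_{g,n}$ we write $\Omega_{g,n}$.
\end{definition}

Pullback along $[I_j/T]\to[I/T]$ and exterior product define $\Omega_{C,P}(\gamma_1,\dots,\gamma_n)$ for $\gamma_j\in\cH$. This pullback shifts the equivariant parameters by the nilpotent class $c_1(p_j^*P)$. So it is compatible with localization, and it is $K$-linear when $p_j^*P$ is trivial.

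For a cocharacter $\lambda$ and a line bundle $L$, write $\lambda(L)$ for the induced $T$-bundle. Let $\partial$ be the derivative in the direction $\lambda$ on $K$, extended coefficientwise to $\Lambda$. If $L_0$ is a line bundle on $S$, then
\begin{equation}\label{eq:shift}
\Omega_{C,P\otimes\lambda(\pi^*L_0)}(\gamma_1,\dots,\gamma_n)=e^{c_1(L_0)\partial}\,\Omega_{C,P}(\gamma_1,\dots,\gamma_n).
\end{equation}
Indeed, the two equivariant constructions differ by the automorphism of $S\times BT$ which tensors a $T$-bundle with $\lambda(L_0)$.

\subsection{The gluing formula}
Let $\iota:I\to I$ be the composition of the inversion of the band with the action of $-1\in\Gamma/G$. Then $\phi\circ\iota=-\phi$. Let $\br$ be the order of the band, and put
\[\bar\Delta=(\id,\iota):I\to I^2,\qquad\eta=\bar\Delta_*(\br[I])=\sum_a\eta_a\otimes\eta^a\in\cH^{\otimes2}.\]
The class $\eta$ is supersymmetric, since $\iota$ is an involution.

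\begin{theorem}\label{thm:glue}
The classes $\Omega_{C,P}$ commute with base change in $S$ and are multiplicative under disjoint union. If $C$ is obtained from $C'$ by gluing its last two markings, then
\[\Omega_{C,P}(\gamma)=\sum_a\Omega_{C',P}(\gamma,\eta_a,\eta^a).\]
In particular, the maps $\Omega_{g,n}$ are $S_n$-equivariant and satisfy both gluing axioms.
\end{theorem}
\begin{proof}
Base change follows from Proposition \ref{prop:pull}(1), the flatness of $B_C\to S$ and the properness of $Q_\beta^c\to S$. Multiplicativity follows from Proposition \ref{prop:pull}(3), by restricting to the diagonal of $S\times S$.

Let $x,y$ be the glued markings, so that $I_x=I_y$. Over $\fD$, the expansion of $C$ is the pushout of the expansion of $C'$ along $\Sigma_x\cong\Sigma_y$. The two residue trivializations of $\wl$ at the node differ by $-1$. Gluing of maps, as in \cite[\S5.2]{AGV}, therefore gives an equivalence of derived stacks
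\[\mathcal N:=\cM(C,P)\times_{\fE(C)}\fD\ \cong\ \cM(C',P)\times_{I_x\times_SI_y,\,\bar\Delta}I_x.\]
By Proposition \ref{prop:res}, the two null-homotopies on $\mathcal N$ agree. Consider
\[f'':\mathcal N\to B'':=\fD\times_SI_C\times_SI_x,\qquad\zeta=f''^{\,!}_\sigma(\gamma\cap\br[B'']).\]

The composition of $f''$ with the smooth map $B''\to\fD\times_SI_C$ is the base change along $\nu$ of the map $f$ for $C$. By Proposition \ref{prop:pull}(1),(2) and Lemma \ref{lem:exp}, the pushforward of $\zeta$ to $S$ is $\Omega_{C,P}(\gamma)$.

The composition of $f''$ with the \'etale map $B''\to\fE(C')\times_SI_C\times_SI_x$ is the base change, along the finite map $\bar\Delta$, of the map $f$ for $C'$. By the same two properties, the pushforward of $\zeta$ to $S$ is $\Omega_{C',P}(\gamma\boxtimes\eta)$.

The last assertion follows by base change along permutations and along the gluing maps of the moduli spaces of stable curves.
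\end{proof}

In particular, a family over $S\times\A^1$ has the same classes over $S\times0$ and over $S\times1$.

\subsection{The pairing}
Since $(\phi\boxplus\phi)\circ\bar\Delta=0$, the pullback $\bar\Delta^*(\gamma_1\boxtimes\gamma_2)$ is a cohomology class on $I$ with support in $\Crit(\phi|_I)$. Using equivariant localization, define
\[(\gamma_1,\gamma_2)=\int_{\Crit(\phi|_I)}\br^{-1}\,\bar\Delta^*(\gamma_1\boxtimes\gamma_2).\]

\begin{prop}\label{prop:pair}
The pairing is perfect, with inverse $\eta$. For the tube $(\PP^1,0,\infty)$ we have $\Omega_{\mathrm{tube}}(\gamma_1,\gamma_2)=(\gamma_1,\gamma_2)$.
\end{prop}
\begin{proof}
Let $\delta=\id\times\bar\Delta:I^2\to I^3$. Then $\sum_a\eta_a(\eta^a,\gamma)$ is obtained from $\delta^*(\eta\boxtimes\gamma)$, a class with support in $I\times\Crit(\phi|_I)$, by integrating over the second factor with weight $\br^{-1}$. Now $\eta\boxtimes\gamma=(\bar\Delta\times\id)_*(\br\boxtimes\gamma)$. The maps $\delta$ and $\bar\Delta\times\id$ are transversal, with fiber product $I$. This fiber product maps identically to the first and to the third factor of $I^3$. Base change gives $\sum_a\eta_a(\eta^a,\gamma)=\gamma$. As $\cH$ is finite dimensional, the first assertion follows.

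On the tube $\wl$ is trivial, so $\beta(\theta)\ge0$, with equality only for constant maps. These are parametrized by the unrigidified inertia stack, the universal $\mu_\br$-gerbe over $I$, and they are unobstructed. Their evaluation map is the composition of this gerbe with $\bar\Delta$. By Proposition \ref{prop:pull}(2),(4), they contribute $(\gamma_1,\gamma_2)$.

Thus the operator $U(\gamma)=\sum_a\eta_a\,\Omega_{\mathrm{tube}}(\eta^a,\gamma)$ is the identity plus terms with $\beta(\theta)>0$, and is invertible. Degenerating the tube to a chain of two tubes gives $U^2=U$. Hence $U=\id$.
\end{proof}

\subsection{Comparison with the square root virtual pullback}
\begin{prop}\label{prop:CZ}
In the setting of \cite{CZ}, equation \eqref{eq:CZ} holds for a suitable sign of the orientation.
\end{prop}
\begin{proof}
Let $\mathfrak B=\mathfrak Bun\times_{[\mathrm{pt}/G]^n}X^n$ be the base used in \cite{CZ}. Our map $f$ factors as $f':\cM\to\mathfrak B$ followed by the smooth map $\mathfrak B\to\mathfrak M_{g,n}\times X^n$. By Propositions \ref{prop:pull}(1),(2) and \ref{prop:KL}, the right side of \eqref{eq:CZ} is obtained as follows. Pull back $\alpha\boxtimes\xi$ to $Z(w)\subset\mathfrak B$, apply the cosection localized pullback along $f'$, and integrate.

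A null-homotopy of $w\circ f'$ is a $w$-locked $(-1)$-shifted $1$-form in the terminology of \cite{KP}. For such a form, the comparison theorem of Kiem and Park \cite[\S4]{KP} states that the cosection localized pullback $A_*(Z(w))\to A_*(\cM(\sigma))$ equals the square root virtual pullback for the derived zero locus of $\sigma$, with its canonical $(-2)$-shifted symplectic form and orientation. We apply it to approximations of the Borel construction.

Here $\TT_{f'}=R\pi_*\cW(-\Sigma)$, and $\sigma$ is the section $d\phi(u)$ of $R\pi_*(\cW^\vee\otimes\wl)$. Its derived zero locus is the stack of maps to the derived critical locus of $\phi:W\to\C$ (compare \cite[\S7]{KP}). The tangent complex is
\[[R\pi_*\cW(-\Sigma)\xrightarrow{\mathrm{Hess}\,\phi}R\pi_*(\cW^\vee\otimes\wl)],\]
with the symmetric form given by Serre duality. This is the symmetric obstruction theory which defines $\Phi_{g,n,\beta}$ in \cite[\S4.2]{CZ}.
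\end{proof}

\section{The vacuum}\label{sec:vac}
In this section, we prove Theorem \ref{B}. We trade a marking for a rational tail, and then compare with the universal curve.

\subsection{Caps}
For a line bundle $\LL$ on $S$, let $\PP_\LL$ be the projective completion of $\LL^\vee$, marked at infinity, with zero section $o$. Fix a cocharacter $\lambda$. For $d\in\Z$ and $\gamma\in\cH$ there is a series $c_d(\gamma;z)\in\Lambda[\![z]\!]$ such that
\[\Omega_{\PP_\LL,\lambda(\cO(d\,o))}(\gamma)=c_d(\gamma;c_1(\LL))\qquad\text{for all }(S,\LL).\]
To see this, define the series using $\cO(1)$ on $\PP^N$ for all $N$. For general $S$, pull back to the complement of the zero section in $\LL^{\oplus(N+1)}$. There $\LL$ comes from $\PP^N$, and for large $N$ this pullback is injective on cohomology.

Define the even series
\[\bv_d(z)=\sum_a\eta_a\,c_d(\eta^a;z),\qquad \bv=\bv_0.\]
The series $\bv$ does not depend on $\lambda$.

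\begin{lemma}\label{lem:bubble}
Let $L$ be a line bundle on $C$ and $x$ a section of $C^\circ$. Let $(C,x)$ be the family in which $x$ is an additional marking, and put $\psi=c_1(x^*\omega_{C/S})$. Then
\[\Omega_{C,\lambda(L(dx))}(\gamma)=\sum_a\Omega_{(C,x),\lambda(L)}(\gamma,\eta_a)\cdot e^{c_1(x^*L)\partial}c_d(\eta^a;\psi).\]
If $x^*L$ is trivial, the right side is $\Omega_{(C,x),\lambda(L)}(\gamma,\bv_d(\psi))$.
\end{lemma}
\begin{proof}
Blow up $C\times\A^1$ along $x\times0$, and twist the pullback of $L$ by $d$ times the proper transform of $x\times\A^1$. The fiber over $1$ is $(C,L(dx))$. The fiber over $0$ is $(C,L)$, glued at $x$ to $\PP_{x^*\omega}$ with the line bundle $x^*L\otimes\cO(d\,o)$. Apply Theorem \ref{thm:glue} and \eqref{eq:shift}.
\end{proof}

\subsection{Forgetting a marking}
\begin{lemma}\label{lem:forget}
Let $2g-2+n>0$. Let $C_1$ be the universal curve over $\Mbar_{g,n+1}$, with only the first $n$ sections regarded as markings. Then $\Omega_{C_1}=p_1^*\Omega_{g,n}$.
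\end{lemma}
\begin{proof}
Write $\fE$ and $\cM$ for the stacks attached to the universal curve over $\Mbar_{g,n}$, and let $\widetilde{\mathcal C}\to\fE$ be the universal twisted curve. The stacks $\fE$ and $\fE(C_1)$ are open in $\mathfrak M_{g,n}^{tw}$ and $\mathfrak M^{tw}_{g,n+1}$.

A point $x$ of $\tC$ can be made an untwisted marking, by inserting a rational component if $x$ is a node or a marking (see \cite[\S9.1]{AV}). This defines $k:\widetilde{\mathcal C}\to\fE(C_1)$. The map $k$ is \'etale. This is clear when $x$ is not special. At a node, the two local coordinates become the smoothing parameters of the two new nodes. At a marking, the local coordinate becomes the smoothing parameter of the new node.

Pulling back quasimaps along the contraction of the inserted component gives
\[\widetilde{\mathcal C}\times_\fE\cM\to\cM(C_1).\]
This map is \'etale, since $k$ is \'etale and the pullback does not change the cohomology of perfect complexes. It is also an equivalence on groupoids of $\C$-points. The inverse forgets $x$, and contracts the component through $x$ if it is rational of degree zero with two other special points. Such a component with its map is the same as a point of the universal gerbe over $I$, as in Proposition \ref{prop:pair}, that is, a point of the gerbe at the resulting node or marking. So the map is an isomorphism. It respects the null-homotopies by Proposition \ref{prop:res}.

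By Proposition \ref{prop:pull}(2), $\Omega_{C_1}$ can thus be computed from the base change of $f$ to $\widetilde{\mathcal C}\times I^n$. Finally, the map $\widetilde{\mathcal C}\to\fE\times_{\Mbar_{g,n}}\Mbar_{g,n+1}$ is proper. It is an isomorphism over the locus of smooth curves with $x$ not a marking, which is dense in the source and in the target. So it preserves fundamental classes. By Proposition \ref{prop:pull}(1), $\Omega_{C_1}$ is the class of the pullback to $\Mbar_{g,n+1}$ of the universal curve over $\Mbar_{g,n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Lemma \ref{lem:bubble} with $L=\cO$ and $d=0$. For $C_1$ and its last section, together with Lemma \ref{lem:forget}, it gives \eqref{eq:vac}. For the tube and the point $1$, together with Proposition \ref{prop:pair}, it gives $\Omega_{0,3}(\gamma_1,\gamma_2,\one)=(\gamma_1,\gamma_2)$. So $\one$ is a unit.

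Suppose two solutions of \eqref{eq:vac} differ by $b=b_kz^k+O(z^{k+1})$. By the gluing axiom, the part of degree $2k$ of $\Omega_{0,k+4}(\gamma,\one,\dots,\one,b(\psi))=0$ is $(\gamma,b_k)\psi^k$. As $\psi^k\ne0$, we get $b_k=0$. This proves uniqueness.

A translation with $b(0)=0$ preserves the symmetry and gluing axioms \cite{PPZ}, and does not change $\Omega_{0,3}$ for dimension reasons. The next lemma shows that $\Omega[\bv-\one]$ has the constant vacuum $\one$.
\end{proof}

\begin{lemma}\label{lem:trvac}
Suppose that $b(0)=0$, or that $b$ is a multiple of a formal variable $t$. Then $\Omega[b]$ satisfies \eqref{eq:vac} with $\bv-b$ in place of $\bv$.
\end{lemma}
\begin{proof}
Let $\pi$ forget an additional point $\bullet$. For $n<j\le n+m$, let $D_j\cong\Mbar_{g,n+m}$ be the divisor where $\bullet$ meets the $j$-th point. These divisors are disjoint, and $\psi_j^k=\pi^*\psi_j^k+D_j\,\pi^*\psi_j^{k-1}$ for $k\ge1$. By \eqref{eq:vac},
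\begin{align*}
\Omega_{g,n+m+1}(\gamma,\psi b,\dots,\psi b,\bv(\psi_\bullet))={}&\pi^*\Omega_{g,n+m}(\gamma,\psi b,\dots,\psi b)\\
&+\sum_jD_j\,\pi^*\Omega_{g,n+m}(\gamma,\psi b,\dots,b(\psi_j),\dots,\psi b).
\end{align*}
Push forward to $\Mbar_{g,n+1}$, divide by $m!$ and sum. We have $p_{m*}\pi^*=\pi^*p_{m*}$. In the presence of the $\psi$-classes of all forgotten points, $\psi_\bullet$ may be replaced by its pullback. We obtain $\Omega[b](\gamma,\bv(\psi_\bullet))=\pi^*\Omega[b](\gamma)+\Omega[b](\gamma,b(\psi_\bullet))$.
\end{proof}

\section{Change of $R$-charge}\label{sec:R}
In this section, we prove Theorem \ref{C}.

Changing the action of $\Gamma$ by $\lambda$ has the same effect on $\cW$ as taking $P=\lambda(\wl)$. Hence $\Omega^\lambda_C=\Omega_{C,\lambda(\wl)}$. The involution $\iota$ changes by $\lambda(-1)$, which acts trivially on $\cH$ because $T$ is connected. So $\eta$ is unchanged. On $\PP_\LL$, the logarithmic differential of the fiber coordinate gives $\wl\cong\cO(-o)$. Therefore
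\begin{equation}\label{eq:vl}
\bv^\lambda=\bv_{-1}.
\end{equation}

\subsection{A recurrence for modifications}
\begin{lemma}\label{lem:rec}
For every $S$ there is a nonzero Laurent polynomial $F(s)=\sum F_ds^d$ over $\Bbbk$ such that
\[\sum_dF_d\,\Omega_{C,\lambda(L(dx))}(\gamma)=0\]
for all families $C/S$, line bundles $L$ on $C$, sections $x$ of $C^\circ$ and insertions $\gamma$.
\end{lemma}
\begin{proof}
Let $s$ act on sequences $(u_d)_{d\in\Z}$ in $\Bbbk$ by the shift. Call a sequence \emph{recurrent} if it is killed by a nonzero Laurent polynomial. Recurrent sequences form a $\Bbbk[s^{\pm1}]$-module. This module is stable under $\partial$: if $Fu=0$, then $F\,\partial u=-(\partial F)u$, so $F^2\,\partial u=0$.

Choose the $\eta^a$ to form a basis, and consider the vectors $c_d=(c_d(\eta^a;z))_a=\sum_jc_{d,j}z^j$. Apply Lemma \ref{lem:bubble} to $C=\PP_\LL$, $x=o$ and $L=\cO(o)$, with $d-1$ in place of $d$. Since $o^*L=\LL^\vee$, we obtain
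\[c_d=A(z)\,e^{-z\partial}c_{d-1}\qquad(d\in\Z),\]
where $A(z)$ is a matrix over $\Lambda[\![z]\!]$ which does not depend on $d$. So $c_{d,j}-A(0)c_{d-1,j}$ is a fixed linear combination of derivatives of the entries of the $c_{d-1,i}$ with $i<j$. Multiply by the adjugate of $1-A(0)s^{-1}$, whose determinant is nonzero. By induction on $j$, all entries of $c_{d,j}$ are recurrent in $d$.

In Lemma \ref{lem:bubble}, monomials in $\psi$ and $c_1(x^*L)$ of degree greater than $\dim S$ vanish. So $\Omega_{C,\lambda(L(dx))}(\gamma)$ is a linear combination, with coefficients independent of $d$, of the entries of $\partial^ic_{d,j}$ with $i+j\le\dim S$. Take $F$ which kills these finitely many sequences.
\end{proof}

\subsection{Localization of the translation}
\begin{lemma}\label{lem:base}
Let $n\ge1$ and $2g-2+n>0$. There is a smooth variety $S\to\Mbar_{g,n}$ such that $H^*(\Mbar_{g,n})\to H^*(S)$ is injective, and such that the following holds on the induced curve $C/S$. The bundle $\wl$ has a meromorphic section $\varsigma$, with residues $\pm1$ at all nodes and markings, and with divisor $\sum_{i=1}^M\epsilon_iy_i$. Here $\epsilon_i=\pm1$, and the $y_i$ are sections of $C^\circ$, not necessarily disjoint.
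\end{lemma}
\begin{proof}
Choose a smooth projective variety $S_1$, generically finite and surjective over $\Mbar_{g,n}$, such that the local system $H_1(C_s,\Z/3)$ is trivial over the locus of smooth fibers. We choose a branch at every node, continuously along the nodal locus. At a separating node, take the branch on the side of $p_1$. At a nonseparating node, a branch orients the vanishing cycle in nearby smooth fibers. This gives a nonzero element of $(\Z/3)^{2g}$. It is locally constant, because in a small ball of $S_1$ the locus of smooth fibers is connected. The other branch gives its negative. So a choice of one element from each pair $\pm\delta$ selects a branch.

Residues now trivialize $\wl$ along the reduced locus $Z$ of nodes and markings. Let $S_2\to S_1$ be an affine space bundle with $S_2$ affine (Jouanolou's device). As $\wl$ is relatively ample, for large $N$ the trivializations of $\wl^N$ and $\wl^{N+1}$ along $Z$ extend to global sections $\varsigma_N,\varsigma_{N+1}$ over $S_2$. Every component of every fiber meets $Z$. So the zero divisors of these sections are finite and flat over $S_2$, and lie in $C^\circ$.

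After a finite surjective base change, both divisors are sums of sections. Let $S$ be a resolution of a dominant component of this base, and let $\varsigma=\varsigma_{N+1}/\varsigma_N$. Pullback along an affine space bundle, or along a proper generically finite surjection of smooth stacks, is injective on rational cohomology.
\end{proof}

Let $\Conf_m\subset(C^\circ)^m$ be the complement of the diagonals in the fiber power over $S$. It maps to $\Mbar_{g,n+m}$. Write $\epsilon^{(k)}=\epsilon(\epsilon+1)\cdots(\epsilon+k-1)$.

\begin{lemma}\label{lem:loc}
Let $S$ be as in Lemma \ref{lem:base}. Suppose that $\zeta\in H^*(\Mbar_{g,n+m})$ and $\zeta'\in H^*((C^\circ)^m)$ agree on $\Conf_m$. Then
\[p_{m*}(\psi_{n+1}\cdots\psi_{n+m}\,\zeta)\big|_S=\sum_{i_1,\dots,i_m}\Big(\prod_{i=1}^M\epsilon_i^{(m_i)}\Big)\,(y_{i_1},\dots,y_{i_m})^*\zeta',\]
where $m_i$ is the number of occurrences of $i$ among $i_1,\dots,i_m$.
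\end{lemma}
\begin{proof}
For a family $\pi:E\to V$ of pointed nodal curves, put $\tau(\zeta)=\pi_*(c_1(\wl)\,\zeta)$. The bundle $\wl^2$ is canonically trivial along the locus $Z_E$ of nodes and markings. So $c_1(\wl)$ has a canonical lift to $H^2(E,Z_E)$, and $\tau$ extends to a map
\[\tau:H^*(E^\circ)\xrightarrow{\cup\,c_1(\wl)}H^{*+2}(E,Z_E)\to H^{*+2}(E)\xrightarrow{\pi_*}H^*(V).\]
This map commutes with base change.

On the universal curve $\Mbar_{g,k+1}\to\Mbar_{g,k}$ we have $\psi_{k+1}=c_1(\wl)$, and $\psi_{k+1}\psi_j=\psi_{k+1}\,p_1^*\psi_j$ for $j\le k$. So the left side of the lemma is the $m$-fold iterate of $\tau$, applied to $\zeta$. For the curve $E$ over $\Conf_{m-1}$, with its additional markings $x_1,\dots,x_{m-1}$, we have $E^\circ=\Conf_m$. Hence the iterate can be computed along $\Conf_m\to\Conf_{m-1}\to\dots\to S$.

Let $Z\subset Z_E$ consist of the nodes and the first $n$ markings. The class $\zeta'$ extends $\zeta|_{\Conf_m}$ to $E\setminus Z$. So $\tau(\zeta)$ can be computed from the image of $c_1(\wl)$ in $H^2(E,Z)$. As a section of the log canonical bundle of $E$, the section $\varsigma$ has divisor $\sum\epsilon_iy_i+\sum_{l<m}x_l$, and $\varsigma^2$ restricts to the canonical trivialization on $Z$. The image is therefore the class of this divisor, and
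\[\tau(\zeta)=\sum_i\epsilon_i\,\zeta'|_{x_m=y_i}+\sum_{l<m}\zeta'|_{x_m=x_l}\qquad\text{on }\Conf_{m-1}.\]
The right side is defined on all of $(C^\circ)^{m-1}$, so we can iterate. In the result, $(y_{i_1},\dots,y_{i_m})^*\zeta'$ has coefficient $\prod_j\big(\epsilon_{i_j}+\#\{l<j:i_l=i_j\}\big)=\prod_i\epsilon_i^{(m_i)}$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Assume first that $n\ge1$. Take $S$ as in Lemma \ref{lem:base}, and fix $\gamma\in\cH^{\otimes n}$. Define a $\Bbbk$-linear map
\[\Xi:\Bbbk[s_1^{\pm1},\dots,s_M^{\pm1}]\to H^*(S)\otimes\Bbbk,\qquad\Xi\Big(\prod s_i^{d_i}\Big)=\Omega_{C,\lambda(\cO(\sum d_iy_i))}(\gamma).\]
By Lemma \ref{lem:rec}, $\Xi$ factors through the finite dimensional algebra
\[\mathcal A=\Bbbk[s_1^{\pm1},\dots,s_M^{\pm1}]/(F(s_1),\dots,F(s_M)).\]

Put $b=\bv-\bv^\lambda$, which equals $\bv_0-\bv_{-1}$ by \eqref{eq:vl}. On $\Conf_m$ the tautological sections $x_1,\dots,x_m$ are disjoint. Applying Lemma \ref{lem:bubble} to each of them in turn gives
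\[\Omega_{g,n+m}\big(\gamma,b(\psi_{n+1}),\dots,b(\psi_{n+m})\big)\big|_{\Conf_m}=\sum_{J\subset\{1,\dots,m\}}(-1)^{|J|}\,\Omega_{C,\lambda(\cO(-\sum_{j\in J}x_j))}(\gamma).\]
The right side is defined over all of $(C^\circ)^m$. Its pullback by $(y_{i_1},\dots,y_{i_m})$ is $\Xi\big(\prod_j(1-s_{i_j}^{-1})\big)$. By Lemma \ref{lem:loc} and the binomial series,
\begin{align*}
\Omega[tb]_{g,n}(\gamma)\big|_S&=\Xi\Bigg(\prod_{i=1}^M\ \sum_{m_i\ge0}\frac{\epsilon_i^{(m_i)}}{m_i!}\,t^{m_i}(1-s_i^{-1})^{m_i}\Bigg)\\
&=\Xi\Bigg(\prod_{i=1}^M\big(1-t+ts_i^{-1}\big)^{-\epsilon_i}\Bigg).
\end{align*}
The algebra $\mathcal A$ is finite dimensional, and each $s_i$ is invertible in it. So the last expression is a rational function of $t$, regular at $t=1$. Its value there is
\[\Xi\Big(\prod s_i^{\epsilon_i}\Big)=\Omega_{C,\lambda(\wl)}(\gamma)=\Omega^\lambda_{g,n}(\gamma)\big|_S.\]
Applying a linear left inverse of $H^*(\Mbar_{g,n})\to H^*(S)$ proves the first assertion for $n\ge1$.

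For $n=0$, Lemma \ref{lem:trvac} gives
\[p_1^*\Omega[tb]_{g,0}=\Omega[tb]_{g,1}\big((1-t)\bv(\psi_1)+t\bv^\lambda(\psi_1)\big).\]
The right side is rational and regular at $t=1$. Its value there is $\Omega^\lambda_{g,1}(\bv^\lambda(\psi_1))=p_1^*\Omega^\lambda_{g,0}$. Since $p_1^*$ is injective, the assertion follows.

Finally take $(g,n)=(0,3)$. Since $\int_{\Mbar_{0,3+m}}\psi_4\cdots\psi_{3+m}=m!$, the gluing axiom gives
\[\Omega[tb]_{0,3}(\gamma_1,\gamma_2,\gamma_3)=\Big(\gamma_1*\gamma_2*\big((1-t)\one+t\one^\lambda\big)^{-1},\gamma_3\Big).\]
This is regular at $t=1$ for all $\gamma_i$, and the pairing is perfect. So $\one^\lambda$ is invertible, and the value at $t=1$ gives the formula for $*_\lambda$.\qed

\section{Examples}\label{sec:ex}

\subsection{The affine line}
Let $W=\C$ and $\phi=0$. Let $\Gamma=\C^*$ act with weight $k$, with $\chi=\id$, and let $T=\C^*$ act with equivariant parameter $a$. We set $q=1$. Then $(1,1)=a^{-1}$, and $\Omega_{g,n}(1,\dots,1)$ is the inverse equivariant Euler class of $R\pi_*\wl^k$. On the cap, $\wl^k=\cO(-k\,o)$. This gives
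\[\bv=1,\quad a,\quad a(a+z)\qquad\text{for }k=0,\ 1,\ 2.\]
So for $k=2$ there is no flat unit. The same holds with a nonzero potential: take the product with $(\C^2,xy)$, with $\Gamma$-weights $(1,0)$, and use Proposition \ref{prop:pull}(3).

By the dilaton equation, Theorem \ref{C} says that the classes for $k=1$ are $a^{2-2g-n}$ times those for $k=0$. This is Mumford's relation $c(\mathbb E)c(\mathbb E^\vee)=1$ for the Hodge bundle $\mathbb E$.

\subsection{Hilbert schemes of points on $\C^3$}
Let $W=\C^d\oplus\operatorname{End}(\C^d)^{\oplus3}$, $G=\mathrm{GL}_d$ and $\phi=\operatorname{tr}(b_1[b_2,b_3])$, so that $\Crit(\phi)=\Hilb^d(\C^3)$. Let $T=\{t_1t_2t_3=1\}$. This is the main example of \cite{CZ}.

\begin{corollary}
For every $R$-charge with $R_\chi=\id$, the quantum critical cohomology of $\Hilb^d(\C^3)$ is semisimple over $\Bbbk$, and all classes $\Omega_{g,n}(\gamma)$ are tautological.
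\end{corollary}
\begin{proof}
The fixed locus $\Crit(\phi)^T$ consists of reduced points, indexed by the plane partitions of size $d$ \cite[Lem.~4.1]{BF}. So they are nondegenerate critical points of $\phi|_{X^T}$. By localization, $\cH$ is the sum over these points of the groups $H^*(U^T,U^T\cap\{\re\phi<0\})\otimes K$, where $U$ is a small ball. Each summand is a line.

The $T$-weights of the tautological bundle at a fixed point record the number of boxes on each line parallel to $(1,1,1)$. These numbers determine the plane partition. So some linear combination $\vartheta$ of the Chern characters of this bundle acts on $\cH$ with distinct eigenvalues.

Insert $\vartheta$, as a characteristic class of the universal bundle $\cG$, at the point $1$ of the tube. As in Proposition \ref{prop:pair}, the resulting operator is $\vartheta$ plus terms with $\beta(\theta)>0$. So it has distinct eigenvalues. The proof of Theorem \ref{thm:glue} is unaffected by such an insertion. The degeneration of Lemma \ref{lem:bubble} moves it to a cap, so the operator is quantum multiplication by an even class. This class generates $\cH$, which is therefore even and semisimple.

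By Teleman's classification \cite{Tel}, a semisimple CohFT with flat unit is obtained from its degree zero part by the action of an $R$-matrix. In particular its classes are tautological \cite{PPZ}. By Theorem \ref{B}, this applies to $\Omega[\bv-\one]$ over the algebraic closure of $\Bbbk$. The theory $\Omega$ is the inverse translation of $\Omega[\bv-\one]$, so it is tautological as well.
\end{proof}

\end{document}
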